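\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GQ}{G_{\QQ}}
\newcommand{\GT}{\widehat{\mathrm{GT}}}
\newcommand{\pih}{\widehat{\pi}_1}
\DeclareMathOperator{\Gal}{Gal}
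\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}

\title[Noncollinear points and the absolute Galois group]{Noncollinear points in the projective plane\\ and the absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_{3,n}$ be the moduli space of $n$ points in $\CC\PP^2$ with no three on a line.
We prove that two dessins d'enfants are Galois conjugate, up to permuting $0,1,\infty$, if and only if the covers of $X_{3,n}$ that they induce through a cross-ratio have the same profinite homotopy type for large $n$.
It follows that an outer automorphism of $\pih(\PP^1\setminus\{0,1,\infty\})$ lifts to the profinite completions of all the $X_{3,n}$ exactly when it lies in $\Gal(\overline{\QQ}/\QQ)\times\fS_3$.
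The same holds for points in general position in every higher-dimensional projective space.
For points on the projective line, the corresponding statement is the Grothendieck--Teichm\"uller conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Points of $\CC\PP^{k-1}$ are \emph{in general position} if no $k$ of them lie on a hyperplane.
For $n\ge k+2$, let $F_{k,n}$ be the space of ordered $n$-tuples in general position, and let $X_{k,n}=F_{k,n}/\PGL_k(\CC)$.
These are smooth varieties defined over $\QQ$, with an action of $\fS_n$.
The space $X_{2,n}$ is $\mathcal{M}_{0,n}$, and $X_{3,n}$ is the moduli space of noncollinear configurations in the plane.
This paper is about the arithmetic recorded in the homotopy types of these spaces.

For $k\ge3$, only a small part of their topology has been worked out.
Moulton (\cite{Mou98}) studied the fundamental groups, and Feler (\cite{Fel08}) the equivariant holomorphic self-maps.
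Das--O'Connor (\cite{DO19}) computed $H^*(X_{3,n};\QQ)$ for $n=5,6$ by counting points over finite fields.
Their method stops at $n=7$, where forgetting a point ceases to be a fibration, and they point to Mn\"ev's universality theorem (\cite{Mne88}) as a source of unbounded complexity for large $n$.
Over $\CC$, that theorem concerns degenerate configurations, all of which have been removed from $X_{3,n}$.
We show that enough of this complexity survives in the homotopy types of the $X_{3,n}$ themselves to determine $\GQ=\Gal(\overline{\QQ}/\QQ)$.

Let $U=\CC\PP^1\setminus\{0,1,\infty\}$ and let $\Pi=\pih(U)$, a free profinite group of rank $2$.
A \emph{dessin} is a connected finite cover $D\to U$, or equivalently a conjugacy class of open subgroups of $\Pi$.
By Belyi's theorem (\cite{Bel79}), $\GQ$ embeds in $\Out(\Pi)$.
Together with the six automorphisms of $U$ it generates a subgroup $\GQ\times\fS_3$.
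Two problems going back to Grothendieck (\cite{Gro97}) ask for topological descriptions of the Galois orbits of dessins and of the subgroup $\GQ\subset\Out(\Pi)$.

Projecting four points of a configuration from $k-2$ others gives four distinct points of $\CC\PP^1$, and hence a \emph{cross-ratio} $X_{k,n}\to U$.
All cross-ratios are equivalent under $\fS_n$.
We fix one, call it $c$, and write
\[X_{k,n}(D)=X_{k,n}\times_U D\]
for the cover pulled back from a dessin $D$.
We write $Y^\wedge$ for the profinite completion of a space $Y$.

\begin{theorem}\label{dessin-theorem}
For $k\ge3$ and $d\ge1$ there is an integer $n_0$ with the following property.
If $n\ge n_0$ and $D,D'$ are dessins of degree at most $d$, then
\[X_{k,n}(D)^\wedge\simeq X_{k,n}(D')^\wedge\]
if and only if $D$ and $D'$ lie in the same orbit of $\GQ\times\fS_3$.
\end{theorem}

The equivalence here is not assumed to respect any additional structure.
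The proof also gives a finite invariant: a subspace of $H^*(X_{k,n};\FF_\ell)$, defined using covering spaces and singular cohomology, that separates the $\GQ$-orbits exactly (Corollary~\ref{finite-invariant}).

Say that $\sigma\in\Out(\Pi)$ \emph{lifts to $X_{k,n}$} if there is a self-equivalence $f$ of $X_{k,n}^\wedge$ such that $c_*f_*=\sigma c_*$ as outer homomorphisms $\pih(X_{k,n})\to\Pi$.
For $k\ge 3$ and $n>2k$, every self-equivalence becomes such a lift after composing with a permutation of the points (Proposition~\ref{descent}).

\begin{theorem}\label{galois-theorem}
Let $k\ge3$. The following are equivalent for $\sigma\in\Out(\Pi)$.
\begin{enumerate}
\item $\sigma\in\GQ\times\fS_3$.
\item $\sigma$ lifts to $X_{k,n}$ for every $n\ge k+2$.
\item $\sigma$ lifts to $X_{k,n}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The factor $\fS_3$ disappears when the spaces are considered together, and the conclusion then extends from covers of $U$ to regular covers of the spaces themselves.
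Each injection $\{1,\dots,m\}\to\{1,\dots,n\}$ induces a map $X_{3,n}\to X_{3,m}$.
An \emph{automorphism of the tower} is a sequence $(f_n)_{n\ge5}$ of self-equivalences of the $X_{3,n}^\wedge$ that commutes up to homotopy with all these maps.
Every element of $\GQ$ gives one.

\begin{theorem}\label{tower-theorem}
For every automorphism $(f_n)$ of the tower there is a unique $\tau\in\GQ$ such that $(f_m)_*(N)=\tau(N)$ for all $m\ge5$ and all open normal subgroups $N\subset\pih(X_{3,m})$.
\end{theorem}

For comparison, consider $k=2$.
The profinite completion of $\mathcal{M}_{0,n}$ is aspherical, and $\Out(\pih\mathcal{M}_{0,n})=\GT\times\fS_n$ for $n\ge5$, where $\GT\supset\GQ$ is Drinfeld's Grothendieck--Teichm\"uller group (\cite{Dri90}).
This is a theorem of Hoshi--Minamide--Mochizuki (\cite{HMM22}), following Harbater--Schneps (\cite{HS00}); see \cite{Hor17} for an operadic version.
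So the elements that lift to $X_{2,n}$ form the group $\GT\times\fS_3$, and the statement of Theorem~\ref{galois-theorem} for $k=2$ is the conjecture that $\GT=\GQ$.
To our knowledge that conjecture is open, and our argument does not apply to it.
It does give the following reformulation.

\begin{corollary}
An element of $\GT$ belongs to $\GQ$ if and only if it lifts to $X_{3,n}$ for every $n\ge5$.
\end{corollary}

The proofs have two parts.
First, the cup product on $H^1(X_{k,n})$ is so rigid that any equivalence acts on this group by a permutation and a scalar.
Second, for each dessin $E$ we find, for large $n$, a product $\omega$ of degree one classes that remembers the Galois orbit of $E$.
The class $\omega$ is a transfer from the union of the Galois conjugates of $E$, and it is nonzero on a family of tori parametrized by loops in $E$.
To construct it, we write an equation for that union as a sum of nowhere vanishing functions on $X_{k,n}$.
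The degree of $\omega$ grows with $E$, so we use more than the fundamental group.
We do not know whether fundamental groups alone would suffice, or whether a single $n$ suffices in Theorem~\ref{galois-theorem}.

The closest earlier results concern the question of Ihara and Oda--Matsumoto.
Pop (\cite{Pop19}) recovered $\GQ$ from the fundamental groups of all the affine open $\QQ$-subvarieties of $\mathcal{M}_{0,5}$, with their inclusions and certain maps to $U$.
Pop--Topaz (\cite{PT21}) showed that the complements of all Galois-stable line arrangements are enough.
In both cases the diagram is indexed by subvarieties defined over $\QQ$.
Here there is one sequence of moduli spaces, and Theorems~\ref{dessin-theorem} and~\ref{galois-theorem} impose no compatibility between different values of $n$.
Hoshi--Mochizuki--Tsujimura (\cite{HMT25}) gave a group-theoretic construction of the conjugacy class of $\GQ$ in $\GT$, by different methods.
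That $\GQ$ acts on profinite homotopy types is due to Artin--Mazur (\cite{AM69}), and was exploited by Sullivan (\cite{Sul74}).

\section{Configurations of points in general position}\label{basics}

From now on $k\ge3$ and $n>2k$, unless stated otherwise, and $X=X_{k,n}$.
A \emph{unit} on a variety is a nowhere vanishing regular function $u$, and $[u]\in H^1$ denotes the pullback of the standard generator of $H^1(\CC^\times)$.
In this section $\ell$ is a prime, and homology and cohomology have coefficients in $\QQ_\ell$.
The goal is to find the pairs of degree one classes on $X$ and $X(D)$ whose product vanishes, and to show that they leave almost no room for automorphisms.

In Section~\ref{transfers} we state the existence of the classes $\omega$ (Proposition~\ref{key}) and deduce the theorems from it.
The classes are constructed in Section~\ref{construction}.

\subsection{Coordinates and degree one classes}

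Let $\widetilde X$ be the space of $k\times n$ matrices all of whose maximal minors $\Delta_I$ are nonzero.
Then $X=\widetilde X/G$, where $G=(\GL_k(\CC)\times(\CC^\times)^n)/\CC^\times$ acts freely.
Each orbit contains a unique matrix $(\mathrm{Id}\mid Y)$ in which the first row and first column of $Y$ consist of ones, so $\widetilde X\cong G\times X$.

We take $c=Y_{22}$.
This is a cross-ratio of the points $x_1,x_2,x_{k+1},x_{k+2}$, projected from $x_3,\dots,x_k$.
It is surjective onto $U$, as one sees from configurations on a rational normal curve.
If $\Aff$ is the affine space of the other free entries of $Y$, then
\begin{equation}\label{normal-form}
X=(U\times\Aff)\setminus\bigcup_j\{p_j=0\},
\end{equation}
where the $p_j$ are distinct irreducible factors of minors.
Each $p_j$ has degree at most $1$ in every variable and involves some variable other than $c$.

The polynomials $\Delta_I$ are irreducible, so their classes form a basis of $H^1(\widetilde X)$.
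The dual basis consists of the meridians $e_I$.
Since $H_1(G)$ is spanned by the loops that rescale one column,
\begin{equation}\label{V}
V:=H^1(X)=\Big\{a=\sum_I a_I[\Delta_I]\ \Big|\ \sum_{I\ni i}a_I=0\text{ for }i=1,\dots,n\Big\}.
\end{equation}

The $k$-subsets $I$ are the vertices of the \emph{Johnson graph}, in which $I$ and $I'$ are adjacent if $|I\cap I'|=k-1$.
A \emph{star} is the set of vertices containing a given $(k-1)$-set.
A \emph{top} is the set of vertices contained in a given $(k+1)$-set.
An \emph{octahedron} is the set of six vertices lying between a given $(k-2)$-set and a given $(k+2)$-set containing it.
Two opposite vertices of an octahedron lie in no other octahedron, and their common neighbors are the remaining four vertices.

For an octahedron $O$, let $V_O\subset V$ consist of the classes supported on $O$.
Such a class has equal coefficients at opposite vertices, and these three coefficients sum to zero.
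So $V_O$ is a plane, namely the pullback of $H^1(U)$ along the corresponding cross-ratio.
Let $O_0$ be the octahedron of $c$.

\subsection{Rigidity of the cup product}

A subspace of $H^1$ is \emph{isotropic} if the cup product vanishes on it.
The next lemma is a cohomological form of Feler's theorem that the nonconstant holomorphic maps $F_{k,n}\to U$ are the cross-ratios (\cite[Theorem~3.3]{Fel08}).
For pure braid groups the analogous statement is well known; see \cite{CFR12}.

\begin{lemma}\label{isotropic}
The isotropic planes in $V$ are exactly the $V_O$.
\end{lemma}

\begin{proof}
Each $V_O$ is isotropic because $H^2(U)=0$.
Conversely, let $a,b\in V$ be independent with $a\cup b=0$, and put $v_I=(a_I,b_I)\in\QQ_\ell^2$.
On a $2$-torus in $\widetilde X$ whose circles have classes $x,y$, the class $a\cup b$ takes the value $a(x)b(y)-a(y)b(x)$.
We use two kinds of tori.

Suppose that $|I\cap I'|\le k-2$.
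Choose distinct hyperplanes $H,H'\subset\CC^k$, and take a matrix that is general subject to the columns in $I$ lying in $H$ and the columns in $I'$ lying in $H'$.
Only $\Delta_I$ and $\Delta_{I'}$ vanish there.
They do so transversally, as one sees by moving a column in $I\setminus I'$ or in $I'\setminus I$.
So there is a torus with circles $e_I$ and $e_{I'}$, and
\begin{equation}\label{nonadjacent}
\det(v_I,v_{I'})=0\quad\text{if $I$ and $I'$ are not adjacent.}
\end{equation}

Next let $\cC$ be the star of a $(k-1)$-set $S$ or the top of a $(k+1)$-set $R$.
Take a matrix that is general subject to the columns in $S$ lying in a subspace $L$ of codimension $2$, or to the columns in $R$ lying in a hyperplane $H$.
The minors that vanish are those in $\cC$.
In the first case, move one column of $S$ in a plane complementary to $L$.
In the second, move two columns of $R$ independently along a fixed vector outside $H$.
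Either way we get a $2$-plane of matrices on which the minors in $\cC$ are linear forms, no two of which have a common zero other than the origin.
Rotating a small meridian of one of these lines by unit scalars gives a torus with circles $e_I$ and $\sum_{I'\in\cC}e_{I'}$.
Hence
\begin{equation}\label{clique}
\det\Big(v_I,\sum_{I'\in\cC}v_{I'}\Big)=0\quad\text{for all }I\in\cC.
\end{equation}

Color each vertex with $v_I\ne0$ by the line spanned by $v_I$.
At least two colors occur.
By \eqref{nonadjacent}, vertices of different colors are adjacent.
By \eqref{clique}, the vectors in a star or top containing two colors sum to zero.

Let $I,I'$ have different colors, and let $\cS$ and $\cT$ be the star and the top containing both.
Then $\cS\cap\cT=\{I,I'\}$, and no vertex of $\cS\setminus\cT$ is adjacent to a vertex of $\cT\setminus\cS$.
The vectors in each of these two sets sum to $-v_I-v_{I'}\ne0$.
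So both sets contain colored vertices, and all of these have the color of $v_I+v_{I'}$.
In particular, $I$ is the only vertex of its color in $\cS\cup\cT$.
This applies to every pair of different colors.
Thus a star or top containing two colors has exactly three colored vertices, of three different colors.

Write the colored vertices of $\cS$ as $S\cup\{i_1\}$, $S\cup\{i_2\}$, $S\cup\{i_3\}$.
The top through the first two has a third colored vertex $(S\setminus\{j_3\})\cup\{i_1,i_2\}$, which carries the same vector as $S\cup\{i_3\}$.
The other two pairs give $j_1,j_2\in S$ in the same way.
The three new vertices have different colors, so they are adjacent, and this forces $j_1=j_2=j_3$.
The six vertices therefore form an octahedron $O$ whose opposite pairs have three different colors.
Any colored vertex differs in color from one of these pairs, so it is adjacent to both members of the pair and lies in $O$.
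Hence $a,b\in V_O$.
\end{proof}

By \eqref{V}, the dual space $V^*$ is the space of functions on $k$-subsets modulo the \emph{linear} functions $I\mapsto\sum_{i\in I}l_i$.
The meridian $e_I$ is the indicator function of $I$.
For $x\in V^*$, let $\wt(x)$ be the number of octahedra $O$ such that $x$ is nonzero on $V_O$.
These definitions make sense for all $k\ge2$ and $n\ge k+2$, and
\[\wt(e_I)=w(k,n):=\binom k2\binom{n-k}2.\]

\begin{lemma}\label{weight}
Let $k\ge2$ and $n\ge k+2$.
Every nonzero $x\in V^*$ has $\wt(x)\ge w(k,n)$.
If $n\ge k+3$, equality holds only for multiples of the $e_I$.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=4$ being clear.
Taking complements exchanges $k$ and $n-k$ and preserves octahedra and linear functions, so for $n\ge5$ we may assume that $n\ge k+3$.

Represent $x$ by a function, and let $Z$ be the set of indices $i$ such that $x$ is linear on the $k$-subsets avoiding $i$.
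A linear function on the $k$-subsets of a set with more than $k$ elements determines its coefficients.
So the coefficients obtained from $i,i'\in Z$ agree away from $i$ and $i'$, and they assemble into one linear function.
After subtracting it, $x$ is supported on the sets containing $Z$.
Hence $|Z|\le k$, with equality only if $x$ is a multiple of $e_Z$.

Each octahedron avoids $n-k-2$ indices.
Counting the pairs of an octahedron contributing to $\wt(x)$ and an index that it avoids, we get
\[(n-k-2)\wt(x)\ge(n-|Z|)\,w(k,n-1)\ge(n-k)\,w(k,n-1)=(n-k-2)\,w(k,n).\]
Equality forces $|Z|=k$.
\end{proof}

\begin{proposition}\label{rigidity}
The planes $V_O$ with $O\ne O_0$ span $V$.
Every linear automorphism of $V$ that permutes all the planes $V_O$ has the form $\lambda s^*$, with $\lambda\in\QQ_\ell^\times$ and $s\in\fS_n$.
\end{proposition}

\begin{proof}
A functional vanishing on the $V_O$ with $O\ne O_0$ has weight at most $1$, so it is zero by Lemma~\ref{weight}.

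Two adjacent vertices lie in $(k-1)(n-k-1)$ common octahedra, a number strictly between $1$ and $w(k,n)$.
Two distinct nonadjacent vertices lie in at most one.
So the lines $\QQ_\ell e_I\subset V^*$ are distinct, and adjacency is determined by the planes $V_O$.
The transpose of the given automorphism preserves weights.
By Lemma~\ref{weight} it permutes these lines, and it does so by an automorphism of the Johnson graph.
Since $n\ne2k$, this comes from $\fS_n$ (\cite[Theorem~9.1.2]{BCN89}).

After composing with a permutation, the transpose sends $e_I$ to $\lambda_Ie_I$, and every $V_O$ is preserved.
In the plane $V_O^*$, the $e_I$ with $I\in O$ are eigenvectors spanning three different lines.
So $\lambda_I$ is constant on each octahedron, and hence constant.
\end{proof}

\subsection{Covers induced by dessins}

Let $D$ be a dessin.
It is an open curve, and $\dim H^1(D)=\deg D+1$.

\begin{proposition}\label{cover-isotropic}
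Pullback embeds $V$ and $H^1(D)$ in $H^1(X(D))$.
Their sum is the whole space and their intersection is $V_{O_0}$.
The maximal isotropic subspaces of dimension at least $2$ are $H^1(D)$ and the $V_O$ with $O\ne O_0$.
\end{proposition}

\begin{proof}
Each $p_j$ in \eqref{normal-form} has degree $1$ in some variable other than $c$, with coprime coefficients.
The coefficients remain coprime over an algebraic closure of $\CC(c)$, so $p_j$ remains irreducible there.
It follows that the hypersurface $Z_j=\{p_j=0\}\subset D\times\Aff$ is irreducible.
The residue sequence now gives
\[H^1(X(D))=H^1(D)\oplus\bigoplus_j\QQ_\ell[p_j].\]
Comparing with the case $D=U$ proves the first two assertions.
It also shows that $H^1(X(D))=V\oplus V'$, where $V'$ is the kernel of the transfer $H^1(D)\to H^1(U)$.

Let $a+\alpha$ and $b+\beta$ span an isotropic plane, with $a,b\in V$ and $\alpha,\beta\in V'$.
Since $H^2(D)=0$, we have $a\cup b+a\cup\beta-b\cup\alpha=0$.
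Transfer to $X$ shows that $a\cup b=0$ in $H^2(X)$, so $a\cup\beta=b\cup\alpha$.

Let $a_j,b_j$ be the coefficients of $[p_j]$ in $a,b$.
Let $\gamma$ be a loop in the smooth part of $Z_j$ that avoids the other hypersurfaces.
The classes $\alpha,\beta$ vanish on a meridian of $Z_j$, so evaluating on the torus of meridians along $\gamma$ gives $a_j\beta(\gamma)=b_j\alpha(\gamma)$.
Such loops span $H_1(D)$, because $Z_j$ dominates $D$.
Therefore $a_j\beta=b_j\alpha$ for all $j$.

If $\alpha,\beta$ are independent, then all $a_j$ and $b_j$ vanish, and the plane lies in $H^1(D)$.
If $\alpha=\beta=0$, the plane is some $V_O$ by Lemma~\ref{isotropic}.
Otherwise we can change basis so that $\alpha\ne0$ and $\beta=0$.
Then all $b_j$ vanish, so $b$ is a nonzero element of $V_{O_0}$.
Its support contains a pair of opposite vertices of $O_0$, so it lies in no other $V_O$.
Lemma~\ref{isotropic} gives $a\in V_{O_0}$, and again the plane lies in $H^1(D)$.

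Thus only finitely many isotropic planes are not contained in $H^1(D)$, namely the $V_O$ with $O\neq O_0$.
In particular, every isotropic subspace of dimension at least $3$ lies in $H^1(D)$.
\end{proof}

\section{Transfers and the Galois action}\label{transfers}

\subsection{Profinite homotopy types}

We work in the homotopy category of profinite spaces (\cite{AM69,Qui08}), and use only the following facts about a smooth connected complex variety $Y$.
\begin{enumerate}
\item The fundamental group of $Y^\wedge$ is the profinite completion $\pih(Y)$, and the finite covers of $Y^\wedge$ are the completions of the finite covers of $Y$.
\item The spaces $Y$ and $Y^\wedge$ have the same cohomology with coefficients in any finite local system, compatibly with products and with maps of coefficients.
So an equivalence of completions induces isomorphisms of cohomology rings over $\ZZ_\ell$ and $\QQ_\ell$.
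\item If $Y$ is defined over $\overline{\QQ}$, then $Y^\wedge$ is its \'etale homotopy type.
So $\tau\in\GQ$ induces an equivalence $Y^\wedge\simeq(\tau Y)^\wedge$, naturally in $Y$.
\end{enumerate}
Suppose that $\pih(Y)\to A$ and $\pih(Y')\to A'$ are given surjections.
We say that $f\colon Y^\wedge\to Y'^\wedge$ \emph{covers} $\varphi\colon A\to A'$ if $f_*$ induces $\varphi$ on these quotients, up to conjugacy.

If $s\in\fS_n$ preserves $O_0$, then $c\circ s=\bar s\circ c$ for an automorphism $\bar s$ of $U$, and all six automorphisms arise in this way.
Such an $s$ induces isomorphisms $X(D)\cong X(\bar sD)$.

\begin{proposition}\label{descent}
Let $f\colon X(D)^\wedge\to X(D')^\wedge$ be an equivalence, and let $\ell$ be a prime not dividing $\deg D$.
Then $\deg D'=\deg D$.
After composing $f$ with the isomorphism induced by a permutation, which replaces $D'$ by an $\fS_3$-translate, the following hold.
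\begin{enumerate}
\item There is $\lambda\in\ZZ_\ell^\times$ such that $f^*[u]=\lambda[u]$ in $H^1(X(D);\ZZ_\ell)$ for every unit $u$ on $X$.
\item The map $f$ covers an isomorphism $\varphi\colon\pih(D)\to\pih(D')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{cover-isotropic}, the first Betti number of $X(D)$ determines $\deg D$.
The map $f^*$ matches the maximal isotropic subspaces on the two sides.
If $\deg D=1$, it therefore permutes the $V_O$.
If $\deg D>1$, then $H^1(D)$ is the only one of dimension greater than $2$, so $f^*H^1(D')=H^1(D)$.
In that case $f^*$ permutes the $V_O$ with $O\ne O_0$.
It then preserves their span $V$, and hence also $V_{O_0}=V\cap H^1(D)$.

In both cases Proposition~\ref{rigidity} gives $f^*|_V=\lambda s^*$, and $s$ preserves $O_0$ if $\deg D>1$.
Composing with $s^{-1}$, we may assume that $f^*|_V=\lambda$ and $f^*H^1(D')=H^1(D)$.
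The groups $H^1(-;\ZZ_\ell)$ are torsion-free.
Since $\ell\nmid\deg D$, transfer shows that those of $X(D)$ and $X(D')$ both meet $V$ in the lattice $H^1(X;\ZZ_\ell)$.
So multiplication by $\lambda$ is an automorphism of this lattice, which proves (1).

The map $X(D)\to D$ is smooth and surjective, with connected fibers.
For a general fiber $F$, the sequence $\pi_1F\to\pi_1X(D)\to\pi_1D\to1$ is therefore exact (\cite[Lemma~1.5]{Nor83}).
So the kernel $K$ of $\pih X(D)\to\pih D$ is topologically finitely generated.
The image of $f_*K$ in $\pih D'$ is a finitely generated closed normal subgroup.
It has infinite index, because every homomorphism $\pih D'\to\ZZ_\ell$ vanishes on it.
In a nonabelian free profinite group such a subgroup is trivial (\cite[\S8.6]{RZ10}; this fact is used similarly in \cite{MT08}).
Applying the same argument to $f^{-1}$ proves (2).
\end{proof}

\subsection{Transfer classes}

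\begin{definition}
Let $Y$ be a connected space and $\Omega$ a finite $\pi_1(Y)$-set.
A class in $H^*(Y;\FF_\ell)$ is a \emph{transfer from $\Omega$} if it lies in the image of the map
\[H^*(Y;\FF_\ell[\Omega])\to H^*(Y;\FF_\ell)\]
induced by summing coefficients.
\end{definition}

This map is the usual transfer for the cover with fiber $\Omega$.
If $\omega$ is a transfer from $\Omega$, and $f$ is a map of spaces or of their profinite completions, then $f^*\omega$ is a transfer from $f^*\Omega$.

\begin{lemma}\label{test}
Let $\Gamma$ be a connected graph, $T$ a compact torus, and $\Omega$ a finite $\pi_1(\Gamma)$-set.
Suppose that a class in $H^{\dim T}(\Gamma\times T;\FF_\ell)$ is nonzero on $T$ and is a transfer from $\Omega$.
Then $\Omega$ has an orbit of size prime to $\ell$.
\end{lemma}

\begin{proof}
Lift the class to $H^{\dim T}(\Gamma\times T;\FF_\ell[\Omega])$ and evaluate it on a fiber $T$.
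The result is a $\pi_1(\Gamma)$-invariant element of $\FF_\ell[\Omega]$ whose coefficients have nonzero sum.
An orbit of size divisible by $\ell$ contributes zero to this sum.
\end{proof}

We consider two kinds of maps $\pr\colon X\to B$.
Either $B=U$ and $\pr=c$, or else $k=3$, $B=X_{3,m}$ for a fixed $m\ge5$, and $\pr$ keeps the first $m$ points.
The second kind is needed only for Theorem~\ref{tower-theorem}.
Both are surjective on fundamental groups.
The following is proved in Section~\ref{construction}.

\begin{proposition}\label{key}
Let $E\to B$ be a connected finite cover.
For all sufficiently large $n$, there are units $u_0,\dots,u_r$ on $X$, defined over $\QQ$, such that $\omega=[u_0]\cup\dots\cup[u_r]$ has the following properties.
\begin{enumerate}
\item Modulo every prime $\ell$, the class $\omega$ is a transfer from a finite $\pi_1(B)$-set $\Omega$, each of whose orbits is the fiber of a Galois conjugate of $E$.
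\item There are a finite connected graph $\Gamma$, a map $\Gamma\to E$ that is surjective on $\pi_1$, and a map
\[j\colon\Gamma\times(S^1)^{r+1}\to X\]
such that $\pr\circ j$ is the composite $\Gamma\times(S^1)^{r+1}\to\Gamma\to E\to B$, and $j^*\omega$ takes the value $1$ on $(S^1)^{r+1}$.
\end{enumerate}
\end{proposition}

For an open subgroup $A\subset\pih(B)$, let $X(A)$ be the pullback to $X$ of the corresponding cover of $B$.
For $\tau\in\GQ$, the subgroup $\tau A$ is defined up to conjugacy.

\begin{corollary}\label{orbit}
Let $H\subset\pih(B)$ be an open subgroup, and let $n$ be large in terms of $k$ and $H$.
Let $A\supset H$ and $A'$ be open subgroups, and let $f\colon X(A)^\wedge\to X(A')^\wedge$ cover an isomorphism $\varphi\colon A\to A'$.
Suppose that for some prime $\ell$ and some $\lambda\in\FF_\ell^\times$, we have $f^*[u]=\lambda[u]$ in $H^1(X(A);\FF_\ell)$ for every unit $u$ on $X$.
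Then for some $\tau\in\GQ$, the group $\varphi(H)$ has an orbit of size prime to $\ell$ on $\pih(B)/\tau H$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{key} to the cover $E$ given by $H$.
On $X(A')$ the class $\omega$ is a transfer from $\Omega$.
So on $X(A)$, the class $f^*\omega=\lambda^{r+1}\omega$ is a transfer from $\varphi^*\Omega$.
Since $H\subset A$, the map $j$ lifts to $X(A)$.
Under this lift, $\pi_1(\Gamma)$ maps to a dense subgroup of $H\subset A$, and the fundamental group of the torus maps trivially to $A$.
By Lemma~\ref{test}, $H$ has an orbit of size prime to $\ell$ on $\varphi^*\Omega$.
\end{proof}

\subsection{Homology covers}

Corollary~\ref{orbit} only gives information about $\ell$-parts of indices.
To get exact statements from it we pass to homology covers.
For an open subgroup $A\subset\Pi$ and a prime $p$, let $A^{(p)}$ be the intersection of the kernels of all continuous homomorphisms $A\to\FF_p$.
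The first lemma is classical, and goes back to Gasch\"utz.

\begin{lemma}\label{relation-module}
Let $N\subset\Pi$ be open and normal, with quotient $Q$.
Then $Q$ acts faithfully on $N/N^{(p)}$.
If $p\nmid|Q|$, then $N/N^{(p)}\cong\FF_p\oplus\FF_p[Q]$.
\end{lemma}

\begin{proof}
The chain complex of the Cayley graph of $Q$ gives an exact sequence
\[0\to N/N^{(p)}\to\FF_p[Q]^2\to\FF_p[Q]\to\FF_p\to0.\]
This proves the second claim.
The first term has dimension $|Q|+1$, whereas a nontrivial element of $Q$ fixes a subspace of $\FF_p[Q]^2$ of dimension at most $|Q|$.
This proves the first claim.
\end{proof}

\begin{lemma}\label{subconjugate}
Let $A,A'\subset\Pi$ be open of index at most $d$, and let $\ell>d$ be prime.
If $A'^{(\ell)}$ has an orbit of size prime to $\ell$ on $\Pi/A^{(\ell)}$, then $A'$ lies in a conjugate of $A$.
\end{lemma}

\begin{proof}
After conjugating $A$, the index of $A'^{(\ell)}\cap A^{(\ell)}$ in $A'^{(\ell)}$ is prime to $\ell$.
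Let $N$ be the largest normal subgroup of $\Pi$ contained in $A\cap A'$.
The group $Q=\Pi/N$ embeds in $\fS_d\times\fS_d$, so its order is prime to $\ell$.
Hence $N\cap A'^{(\ell)}\cap A^{(\ell)}$ has index prime to $\ell$ in $A'^{(\ell)}$, and therefore also in $N\cap A'^{(\ell)}$.

By Lemma~\ref{relation-module}, $H^1(N;\FF_\ell)$ contains the regular representation of $Q$.
So there is a homomorphism $\chi\colon N\to\FF_\ell$ whose stabilizer in $\Pi$ is exactly $A$.
As $[A:N]$ is prime to $\ell$, it extends to $A$, and so it vanishes on $N\cap A^{(\ell)}$.
By the first paragraph it vanishes on $N\cap A'^{(\ell)}$, which contains the commutators $[A',N]$.
Thus $A'$ stabilizes $\chi$.
\end{proof}

\begin{lemma}\label{encode}
Let $N_1,\dots,N_t\subset\Pi$ be open normal subgroups, and let $\ell$ be a prime.
There is an open normal subgroup $M\subset\Pi$ such that:
\begin{enumerate}
\item every automorphism of $\Pi$ that preserves $M$ preserves each $N_i$;
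\item $\Pi/M$ has no nontrivial normal subgroup of order prime to $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct primes $p_1,\dots,p_t$, different from $\ell$ and dividing none of the indices $[\Pi:N_j]$.
Put
\[M_0=\bigcap_iN_i^{(p_i)},\qquad M=M_0^{(\ell)}.\]
The group $\Pi/M_0$ embeds in $\prod_i\Pi/N_i^{(p_i)}$, and only the $i$th factor has order divisible by $p_i$.
So $\Pi/M_0$ has a unique Sylow $p_i$-subgroup, which maps isomorphically onto $N_i/N_i^{(p_i)}$.
By Lemma~\ref{relation-module}, the kernel of the action of $\Pi$ on this subgroup is $N_i$.
Hence an automorphism preserving $M_0$ preserves each $N_i$.

A normal $\ell$-subgroup of $\Pi/M_0$ centralizes all these Sylow subgroups.
It therefore lies in $(\bigcap_iN_i)/M_0$, whose order is prime to $\ell$, and so it is trivial.
Thus $M_0/M$ is the largest normal $\ell$-subgroup of $\Pi/M$, and (1) follows.
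Finally, a normal subgroup of $\Pi/M$ of order prime to $\ell$ centralizes $M_0/M$.
By Lemma~\ref{relation-module} it lies in $M_0/M$, and so it is trivial.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{dessin-theorem}]
Since $X$ and $c$ are defined over $\QQ$, we have $\tau(X(D))\cong X(\tau D)$ for $\tau\in\GQ$.
The action of $\fS_3$ is realized by permutations.
So dessins in the same orbit give equivalent completions.

For the converse, fix a prime $\ell>d$.
There are finitely many open subgroups $A\subset\Pi$ of index at most $d$.
Choose $n_0>2k$ so that, for $n\ge n_0$, Proposition~\ref{key} and Corollary~\ref{orbit} apply to all the groups $H=A^{(\ell)}$.
Let $A,A'$ correspond to $D,D'$, and let $f\colon X(D)^\wedge\to X(D')^\wedge$ be an equivalence.
After replacing $D'$ by an $\fS_3$-translate, we may assume that $f$ is as in Proposition~\ref{descent}.
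Then $\varphi(A^{(\ell)})=A'^{(\ell)}$.
By Corollary~\ref{orbit}, this group has an orbit of size prime to $\ell$ on $\Pi/(\tau A)^{(\ell)}$ for some $\tau\in\GQ$.
By Lemma~\ref{subconjugate}, $A'$ lies in a conjugate of $\tau A$.
The two groups have the same index, so $D'\cong\tau D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{galois-theorem}]
The implication (1)$\Rightarrow$(2) follows as in the first paragraph of the previous proof, and (2)$\Rightarrow$(3) is trivial.

Assume (3), and let $M\subset\Pi$ be open and normal.
A lift of $\sigma$ to $X$ induces an equivalence $X(M)^\wedge\simeq X(\sigma M)^\wedge$.
Taking $n$ large, Theorem~\ref{dessin-theorem} gives $\tau\in\GQ\times\fS_3$ with $\tau M=\sigma M$.
By Lemma~\ref{encode}(1), it follows that for any finite list of open normal subgroups $N_i$ there is a single $\tau$ with $\tau N_i=\sigma N_i$ for all $i$.
Each of these conditions is closed in the compact group $\GQ\times\fS_3$.
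So for some $\tau$, the automorphism $\tau^{-1}\sigma$ preserves every open normal subgroup of $\Pi$.
By a theorem of Jarden (\cite{Jar80}), an automorphism of a nonabelian free profinite group with this property is inner.
Hence $\sigma=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tower-theorem}]
By the theorems of Belyi and Jarden, only the identity of $\GQ$ preserves all open normal subgroups of $\Pi$.
Since $\Pi$ is a Galois-equivariant quotient of $\pih(X_{3,5})$, this gives uniqueness.

Let $n\ge7$ and let $\ell$ be any prime.
By Lemma~\ref{isotropic} and Proposition~\ref{rigidity}, $f_n^*=\lambda s^*$ on $V$.
The group $\fS_n$ acts faithfully on $V$ and commutes with $f_n^*$, so $s$ is central and hence trivial.
Thus the conclusions of Proposition~\ref{descent} hold for $f_n$ itself, for every $\ell$.
In particular $f_n$ is a lift of some $\sigma\in\Out(\Pi)$, and $\sigma$ is independent of $n$ because $c$ factors through $X_{3,7}$.
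By Theorem~\ref{galois-theorem}, $\sigma\in\GQ\times\fS_3$.
Both $\sigma$ and $\GQ$ act on $H^1(U;\QQ_\ell)$ by scalars, and no nontrivial element of $\fS_3$ does.
So $\sigma\in\GQ$.
Composing the $f_n$ with $\sigma^{-1}$, we may assume that $\sigma=1$.

Let $N\subset\pih(X_{3,m})$ be open and normal, and put $N'=(f_m)_*N$.
We must show that $N'=N$.
The stabilizer of $N$ in $\GQ$ is open.
By the first paragraph and compactness, it contains the common stabilizer of finitely many open normal subgroups $N_i\subset\Pi$.
Fix a prime $\ell$, and let $M$ be given by Lemma~\ref{encode}.

Take $B=X_{3,m+5}$.
The first $m$ points and a cross-ratio of the last five give a homomorphism
\[\rho\colon\pih(B)\to\pih(X_{3,m})\times\Pi.\]
It is surjective, because $B$ is Zariski open in $X_{3,m}\times F_{3,5}$.
It is Galois-equivariant, and $f_{m+5}$ covers $(f_m)_*\times\id$.
Apply Corollary~\ref{orbit} to $f_n$ for large $n$, with $A=A'=\pih(B)$ and $H=\rho^{-1}(N\times M)$.
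It gives $\tau\in\GQ$ such that
\[[N'\cdot\tau N:\tau N]\cdot[M\cdot\tau M:\tau M]\]
is prime to $\ell$.
The second factor is the order of a normal subgroup of $\Pi/\tau M\cong\Pi/M$.
So $\tau M=M$ by Lemma~\ref{encode}(2), and then $\tau N=N$ by Lemma~\ref{encode}(1).
Thus $[N'N:N]$ is prime to $\ell$.
As $\ell$ was arbitrary, $N'\subset N$, and these groups have the same index.
\end{proof}

Finally we give the finite invariant mentioned in the introduction.
Fix $d$ and a prime $\ell>d$.
Let $R\subset H^*(X;\FF_\ell)$ be the subring generated by the classes of units defined over $\QQ$.
For a dessin $D$ of degree $d$, given by $A\subset\Pi$, the group $A^{(\ell)}$ has index $d\ell^{d+1}$ in $\Pi$.
Let $\Omega_D$ be the disjoint union of the transitive $A^{(\ell)}$-sets, one from each isomorphism class, whose size is divisible by $\ell$ and at most $d\ell^{d+1}$.
Define
\[R(D)=\{\omega\in R\mid\text{the pullback of $\omega$ to $X(A^{(\ell)})$ is a transfer from }\Omega_D\}.\]

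\begin{corollary}\label{finite-invariant}
For $n$ large in terms of $k$, $d$ and $\ell$, two dessins $D,D'$ of degree $d$ are conjugate under $\GQ$ if and only if $R(D)=R(D')$.
\end{corollary}

\begin{proof}
The subspace $R(D)$ is graded, and $\GQ$ acts on each graded piece of $R$ by scalars.
So $R(\tau D)=R(D)$.
Conversely, take $\omega$ and $\Omega$ from Proposition~\ref{key}, for the cover given by $A^{(\ell)}$.
By Lemma~\ref{test}, $\omega\notin R(D)$.
If $D'$ is not Galois conjugate to $D$, then by Lemma~\ref{subconjugate} every orbit of $A'^{(\ell)}$ on $\Omega$ has size divisible by $\ell$.
These orbits have size at most $d\ell^{d+1}$, so $\omega\in R(D')$.
\end{proof}

\begin{remark}
Theorems~\ref{dessin-theorem} and~\ref{galois-theorem} hold with the same proofs for $F_{k,n}\cong\PGL_k(\CC)\times X_{k,n}$.
The first factor has finite fundamental group.
So it changes neither $H^1(-;\ZZ_\ell)$ nor the isotropic subspaces, and the kernel $K$ in Proposition~\ref{descent} remains finitely generated.
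\end{remark}

\section{Constructing the transfer classes}\label{construction}

We prove Proposition~\ref{key} in three steps.
We first write an arbitrary integer polynomial $g$ as a sum of units on $X$.
When $g$ is an equation for the Galois conjugates of $E$, we show that the product of the classes of these units is a transfer.
We then find the tori near the locus where all the units tend to zero.

\subsection{Polynomials as sums of units}

Suppose first that $k=3$.
Use the affine coordinates $(s,t)$ of the point $[s:t:1]$.
In normal form,
\[x_1=[1:0:0],\qquad x_2=[0:1:0],\qquad x_3=(0,0),\qquad x_4=(1,1),\]
and all later points lie in the affine plane.
Let $a_i$ and $b_i$ be the slopes of the lines joining $x_{4+i}$ to $x_3$ and to $x_4$.
They are cross-ratios, so $a_i$, $b_i$, $1-a_i$ and $1-b_i$ are units, and $a_1=c$.
The pair $(a_i,b_i)$ determines $x_{4+i}$, and the slopes identify $X_{3,n}$ with a Zariski open subset of affine space.

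For $k>3$, projection from $x_4,\dots,x_k$ gives a map $X_{k,n}\to X_{3,n-k+3}$.
In normal form it keeps the first three rows of $Y$.
We pull the slopes back along this map, and again $a_1=c$.

Call a list of regular functions on $X$ a \emph{birational coordinate system} if it defines a birational map to affine space.
The next lemma is in the spirit of the von Staudt constructions behind Mn\"ev's theorem.
Instead of imposing the incidences of a construction, we record the amount by which each one fails.

\begin{lemma}\label{units}
Let $g\in\ZZ[a_1,b_1,\dots,a_p,b_p]$.
For all sufficiently large $n$ there are units $u_0,\dots,u_r$ on $X$, defined over $\QQ$ and with $r\ge1$, such that
\[g=u_0+\dots+u_r,\]
and such that $a_1,b_1,\dots,a_p,b_p,u_1,\dots,u_r$ are part of a birational coordinate system.
\end{lemma}

\begin{proof}
It suffices to treat $k=3$, since the entries in the lower rows of $Y$ can be added to any coordinate system.
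Consider the affine maps
\[\alpha_i(z)=a_iz,\qquad\beta_i(z)=1+b_i(z-1)\qquad(1\le i\le p).\]
The graphs of $\id$, $\alpha_i$ and $\beta_i$ are the lines $x_3x_4$, $x_3x_{4+i}$ and $x_4x_{4+i}$.

The commutator $\beta_1\alpha_1(\alpha_1\beta_1)^{-1}$ is translation by the unit $\delta=(1-a_1)(1-b_1)$.
Conjugating it by words in the $\alpha_i$ and $\beta_i$ gives translation by $\delta$ times any monomial, as in the Magnus embedding.
So translation by $\delta g$ is a word in the $\alpha_i^{\pm1}$ and $\beta_i^{\pm1}$.
Inserting identity maps, we write this word as $\gamma_q\circ\dots\circ\gamma_1$ with $q\ge1$, where $\gamma_j$ is one of $\id,\alpha_i,\beta_i$ for odd $j$, and is the inverse of one of these for even $j$.

Let $n\ge4+p+q$, and write $x_{4+p+j}=(s_j,t_j)$ for $1\le j\le q$.
Because no three points are collinear, the following functions are units:
\[s_j,\qquad t_j,\qquad s_{j+1}-s_j,\qquad t_{j+1}-t_j,\qquad t_j-\gamma(s_j),\qquad s_j-\gamma^{-1}(t_j),\]
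where $\gamma$ is any of $\id,\alpha_i,\beta_i$.
Put $r=2q$, and list the coordinates of these $q$ points as
\[(z_1,\dots,z_r)=(s_1,t_1,\ t_2,s_2,\ s_3,t_3,\ t_4,s_4,\ \dots).\]
Set $z_0=z_{r+1}=0$.
Let $\phi_{2j-1}=\gamma_j$, and let $\phi_i=\id$ for even $i$.
Then each function
\[v_i=z_{i+1}-\phi_i(z_i)\qquad(0\le i\le r)\]
is, up to sign, one of the units above.

Let $\mu_i$ be the derivative of $\phi_r\circ\dots\circ\phi_{i+1}$, a Laurent monomial in the slopes, with $\mu_r=1$.
Iterating $z_{i+1}=\phi_i(z_i)+v_i$ gives
\[0=z_{r+1}=(\phi_r\circ\dots\circ\phi_0)(0)+\sum_{i=0}^r\mu_iv_i=\delta g+\sum_{i=0}^r\mu_iv_i.\]
So the units $u_i=-\mu_iv_i/\delta$ have sum $g$.
Given the slopes, the functions $u_r,\dots,u_1$ determine $z_r,\dots,z_1$ rationally, one after another.
Adding the coordinates of any remaining points gives a birational coordinate system.
\end{proof}

Now let $E\to B$ be as in Proposition~\ref{key}.
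The variety $B$ is open in an affine space whose coordinates $\mathbf{x}$ are slopes: $\mathbf{x}=a_1$ if $B=U$, and $\mathbf{x}=(a_i,b_i)_{i\le m-4}$ if $B=X_{3,m}$.
Let $y$ be one further slope.

The cover $E$ has a model over a number field.
Regard this model as a scheme over $\QQ$, and call it $\mathcal{E}$.
Then $\mathcal{E}$ is irreducible and finite \'etale over $B_\QQ$.
The components of $\mathcal{E}(\CC)$ are Galois conjugates of $E$, and $E$ is one of them.
Let $\Omega$ be the fiber of $\mathcal{E}(\CC)\to B$.

Choose a primitive element $h$ for the function field of $\mathcal{E}$ over $\QQ(\mathbf{x})$.
After multiplying it by a nonzero polynomial, we may assume that $h$ is integral over $\ZZ[\mathbf{x}]$.
Then $h$ is regular on $\mathcal{E}$, and its minimal polynomial is
\begin{equation}\label{norm}
g(\mathbf{x},y)=\prod_{e\in\mathcal{E}(\CC),\ e\mapsto\mathbf{x}}\big(y-h(e)\big)\in\ZZ[\mathbf{x},y].
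\end{equation}
We apply Lemma~\ref{units} to $g$, and put $\omega=[u_0]\cup\dots\cup[u_r]$.

\subsection{The class is a transfer}

In this subsection cohomology has integer coefficients.
By \eqref{norm}, $[g]$ is a transfer wherever $g\ne0$.
We show that $\omega$ is a multiple of $[g]$ by a class supported away from the zeros of $g$.
This is a topological relative of Milnor's identity that a symbol vanishes when its entries sum to $1$ (\cite[\S1]{Mil70}).

Define
\[\theta\colon X\to T=(\RR/2\pi\ZZ)^r,\qquad\theta=\big(\arg(u_1/u_0),\dots,\arg(u_r/u_0)\big).\]
The closed set $P=\theta^{-1}(0)$ lies in the open set $W=\theta^{-1}\big((-\pi/2,\pi/2)^r\big)$.
On $W$, the function $g/u_0=1+\sum_{i\ge1}u_i/u_0$ has positive real part.
So $g$ does not vanish on $W$, and $[g]=[u_0]$ in $H^1(W)$.

Let $o\in H^r(T,T\setminus\{0\})$ be the orientation class.
Using excision, define
\[\psi\colon H^1(W)\xrightarrow{\ \cup\,\theta^*o\ }H^{r+1}(W,W\setminus P)\cong H^{r+1}(X,X\setminus P)\longrightarrow H^{r+1}(X).\]
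On the restriction of a class from $X$, the map $\psi$ is multiplication by $[u_1/u_0]\cup\dots\cup[u_r/u_0]$.
Since $[u_0]\cup[u_0]=0$, we get
\[\psi[g]=\psi[u_0]=[u_0]\cup[u_1/u_0]\cup\dots\cup[u_r/u_0]=\omega.\]

Let $X'=X\times_B\mathcal{E}(\CC)$, the cover of $X$ with fiber $\Omega$, and let $W'\subset X'$ be the preimage of $W$.
The same construction gives $\psi'\colon H^1(W')\to H^{r+1}(X')$.
By naturality of transfer and the projection formula, $\tr\circ\psi'=\psi\circ\tr$.
By \eqref{norm}, the function $y-h$ does not vanish on $W'$, and its norm is $g$.
Hence $\tr[y-h]=[g]$, and
\[\omega=\tr\big(\psi'[y-h]\big).\]
This proves part (1) of Proposition~\ref{key}.

\subsection{The tori}

The configurations with $u_0=\dots=u_r=0$ may have many collinearities besides the intended ones.
We avoid all of them at once by sending the $u_i$ to zero at different rates.

Let $(\mathbf{x},y,u_1,\dots,u_r,\mathbf{w})$ be a birational coordinate system from Lemma~\ref{units}, and fix a general value $\mathbf{w}_0$ of $\mathbf{w}$.
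There is then a nonzero polynomial $\Phi(\mathbf{x},y,u_1,\dots,u_r)$ such that the inverse of the coordinate map is a morphism into $X$ on the locus where $\Phi\ne0$ and $\mathbf{w}=\mathbf{w}_0$.

Write $\mathbf{x}(e)\in B$ for the image of $e\in E$.
Since $g$ is separable in $y$, the set
\[E^\circ=\Big\{e\in E\ \Big|\ \frac{\partial g}{\partial y}\big(\mathbf{x}(e),h(e)\big)\ne0\Big\}\]
is Zariski open and dense in $E$.
By the implicit function theorem, there is a holomorphic function $\eta(e,v)$ on a neighborhood of $E^\circ\times\{0\}$ in $E^\circ\times\CC$ such that
\[\eta(e,0)=h(e),\qquad g\big(\mathbf{x}(e),\eta(e,v)\big)=v.\]
For $\xi=(\xi_0,\dots,\xi_r)$ near $0$, put
\[J(e,\xi)=\big(\mathbf{x}(e),\ \eta(e,\xi_0+\dots+\xi_r),\ \xi_1,\dots,\xi_r\big).\]
The map $J$ is a local biholomorphism along $E^\circ\times\{0\}$.
So in the Taylor expansion
\[\Phi(J(e,\xi))=\sum_{\mathbf{m}}\Phi_{\mathbf{m}}(e)\,\xi^{\mathbf{m}},\]
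the holomorphic functions $\Phi_{\mathbf{m}}$ on $E^\circ$ are not all zero.
Let $\mathbf{m}_0$ be a vertex of the Newton polyhedron of this series.
There are positive integers $\nu=(\nu_0,\dots,\nu_r)$ such that $\mathbf{m}_0$ is the unique minimizer of $\nu\cdot\mathbf{m}$ among the exponents with $\Phi_{\mathbf{m}}\ne0$.

Removing a proper closed analytic subset from a connected complex manifold leaves it connected, and the inclusion is surjective on $\pi_1$.
So we can choose a finite connected graph $\Gamma$ and a map
\[\Gamma\to E^\circ\setminus\{\Phi_{\mathbf{m}_0}=0\}\]
such that $\pi_1(\Gamma)\to\pi_1(E)$ is surjective.
For $\varepsilon>0$ and $\zeta\in(S^1)^{r+1}$, write $\varepsilon^\nu\zeta=(\varepsilon^{\nu_0}\zeta_0,\dots,\varepsilon^{\nu_r}\zeta_r)$.
By compactness,
\[\Phi\big(J(e,\varepsilon^\nu\zeta)\big)=\varepsilon^{\nu\cdot\mathbf{m}_0}\big(\Phi_{\mathbf{m}_0}(e)\,\zeta^{\mathbf{m}_0}+O(\varepsilon)\big)\]
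uniformly for $e$ in the image of $\Gamma$ and $\zeta\in(S^1)^{r+1}$.
For small $\varepsilon$ this never vanishes.
Taking the point of $X$ with coordinates $(J(e,\varepsilon^\nu\zeta),\mathbf{w}_0)$ therefore defines a map
\[j\colon\Gamma\times(S^1)^{r+1}\to X.\]

By construction, $\pr\circ j=\mathbf{x}(e)$ and $u_i\circ j=\varepsilon^{\nu_i}\zeta_i$ for $i\ge1$.
The second formula also holds for $i=0$, because $u_0=g-u_1-\dots-u_r$.
So $j^*\omega=[\zeta_0]\cup\dots\cup[\zeta_r]$, which takes the value $1$ on the torus.
This proves part (2) of Proposition~\ref{key}, and with it Theorems~\ref{dessin-theorem}, \ref{galois-theorem} and~\ref{tower-theorem}.

\begin{thebibliography}{HMM22}

\bibitem[AM69]{AM69}
M.~Artin and B.~Mazur, \emph{Etale homotopy}, Lecture Notes in Math.\ 100, Springer, 1969.

\bibitem[BCN89]{BCN89}
A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier, \emph{Distance-regular graphs}, Springer, 1989.

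\bibitem[Bel79]{Bel79}
G.~V.~Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ 43 (1979).

\bibitem[CFR12]{CFR12}
D.~Cohen, M.~Falk and R.~Randell, \emph{Pure braid groups are not residually free}, in Configuration spaces, CRM Series 14, Edizioni della Normale, 2012.

\bibitem[DO19]{DO19}
R.~Das and B.~O'Connor, \emph{Configurations of noncollinear points in the projective plane}, arXiv:1904.11409.

\bibitem[Dri90]{Dri90}
V.~G.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\Gal(\overline{\QQ}/\QQ)$}, Algebra i Analiz 2 (1990).

\bibitem[Fel08]{Fel08}
Y.~Feler, \emph{Spaces of geometrically generic configurations}, J.\ Eur.\ Math.\ Soc.\ 10 (2008); arXiv:math/0601362.

\bibitem[Gro97]{Gro97}
A.~Grothendieck, \emph{Esquisse d'un programme}, in Geometric Galois actions 1, London Math.\ Soc.\ Lecture Note Ser.\ 242, 1997.

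\bibitem[HMM22]{HMM22}
Y.~Hoshi, A.~Minamide and S.~Mochizuki, \emph{Group-theoreticity of numerical invariants and distinguished subgroups of configuration space groups}, Kodai Math.\ J.\ 45 (2022).

\bibitem[HMT25]{HMT25}
Y.~Hoshi, S.~Mochizuki and S.~Tsujimura, \emph{Combinatorial construction of the absolute Galois group of the field of rational numbers}, J.\ Math.\ Sci.\ Univ.\ Tokyo 32 (2025), 1--125.

\bibitem[Hor17]{Hor17}
G.~Horel, \emph{Profinite completion of operads and the Grothendieck--Teichm\"uller group}, Adv.\ Math.\ 321 (2017).

\bibitem[HS00]{HS00}
D.~Harbater and L.~Schneps, \emph{Fundamental groups of moduli and the Grothendieck--Teichm\"uller group}, Trans.\ Amer.\ Math.\ Soc.\ 352 (2000), 3117--3148.

\bibitem[Jar80]{Jar80}
M.~Jarden, \emph{Normal automorphisms of free profinite groups}, J.\ Algebra 62 (1980), 118--123.

\bibitem[Mil70]{Mil70}
J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent.\ Math.\ 9 (1970).

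\bibitem[Mn\"e88]{Mne88}
N.~E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math.\ 1346, Springer, 1988, 527--543.

\bibitem[Mou98]{Mou98}
V.~Moulton, \emph{Vector braids}, J.\ Pure Appl.\ Algebra 131 (1998).

\bibitem[MT08]{MT08}
S.~Mochizuki and A.~Tamagawa, \emph{The algebraic and anabelian geometry of configuration spaces}, Hokkaido Math.\ J.\ 37 (2008).

\bibitem[Nor83]{Nor83}
M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) 16 (1983).

\bibitem[Pop19]{Pop19}
F.~Pop, \emph{Finite tripod variants of I/OM: on Ihara's question/Oda--Matsumoto conjecture}, Invent.\ Math.\ 216 (2019).

\bibitem[PT21]{PT21}
F.~Pop and A.~Topaz, \emph{Line and hyperplane GT-variants}, arXiv:2104.10504.

\bibitem[Qui08]{Qui08}
G.~Quick, \emph{Profinite homotopy theory}, Doc.\ Math.\ 13 (2008).

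\bibitem[RZ10]{RZ10}
L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem[Sul74]{Sul74}
D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann.\ of Math.\ 100 (1974).

\end{thebibliography}

\end{document}
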